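# A short proof that the type D arc algebra is the basic algebra of the anti-spherical Hecke category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mills proved that the generalised Khovanov arc algebra of type D is isomorphic to the basic algebra of the anti-spherical Hecke category of type $(D_n,A_{n-1})$. We give a direct proof that needs no quiver presentation. Both algebras are reductions of one algebra of matrices of functions, and a single lemma about planar curves gives both identifications. We recover Mills's explicit isomorphism, scalars included.

## 1. Introduction

Let $\mathbb D_n$ be the type D arc algebra of Ehrig and Stroppel [ES], with the sign correction of [M2]. Let $\mathcal H_n=\mathcal H_{(D_n,A_{n-1})}$ be the basic algebra of the anti-spherical Hecke category.

**Previous results.** Mills [M2, Theorems A and 5.2] constructed a graded isomorphism $\mathcal H_n\cong\mathbb D_n$ over every integral domain containing a square root of $-1$. Following the type A proof in [BDHS], he first establishes a quadratic presentation of $\mathcal H_n$ in a separate paper [M1]. He then checks its six families of relations in $\mathbb D_n$, using contraction maps and case-by-case diagram calculations. He also uses two theorems of [ES]: that $\mathbb D_n$ is associative, and that it is generated in degrees at most one. Grimont [Gri] has independently obtained a presentation of $\mathbb D_n$ in characteristic zero, using Koszulity. I know of no other proof of the isomorphism in Mills's generality.

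We prove the following, with notation explained in §2.

**Theorem.** *Let $n\ge1$ and let $\Bbbk$ be a commutative ring.*

*(a) If $i\in\Bbbk$ satisfies $i^2=-1$, there is an isomorphism of graded $\Bbbk$-algebras $\Psi:\mathcal H_n\to\mathbb D_n$ such that*
$$\Psi(D^\lambda_\mu)=i^{\kappa(\lambda,\mu)}\,\underline\lambda\lambda\overline\mu,\qquad \Psi(D_\lambda^\mu)=i^{\kappa(\lambda,\mu)}\,\underline\mu\lambda\overline\lambda$$
*whenever $\underline\mu\lambda$ is oriented. Here $\kappa(\lambda,\mu)$ is the sum of $\kappa(p)=(l+r-1)/2$ over the clockwise cups $p=(l,r)$ of $\underline\mu\lambda$.*

*(b) The graded algebras are isomorphic even if $\Bbbk$ contains no such $i$.*

In degrees zero and one, (a) is exactly Mills's formula on generators.

**What is new.** The main contribution is the proof. We define an algebra $A$ over $\mathbb Z[i][h]$, consisting of matrices of functions on the set of weights, and show that
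$$\mathbb D_n\cong A/hA\cong\mathcal H_n .$$
Both isomorphisms come from Lemma 2. We use no result of [M1] or [M2], and neither of the two theorems of [ES] above. Associativity of the corrected surgery product follows as a by-product. The one substantial result we quote is that double leaves span. This holds for every Coxeter system, and Mills uses it too.

**Borrowed ideas.** Colouring curves to diagonalise surgery goes back to Lee [L]. The path model in §5 is a normalised form of the localisation in [EW, LW]. Sending Soergel dots to saddles and six-valent vertices to zero appears in type A in work of Vaz [V] and Elias [E]. The decorated Temperley–Lieb diagrams are Green's [Gre], and the word reduction in Proposition 5 is Jones's [J].

## 2. The two algebras

Both algebras are defined over $\mathbb Z$ and extended to $\Bbbk$ by base change. For $n=1$ both are $\Bbbk$, so assume $n\geq2$.

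### Weights

A *weight* is a sequence $\nu=(\nu_1,\dots,\nu_n)$ of labels $\vee=+1$ and $\wedge=-1$, with an even number of $\wedge$'s. Let $\Lambda$ be the set of weights. As in [M2, §3], other blocks reduce to this one: delete the symbols $\times,\circ$ and, if necessary, reverse the first label.

The simple reflection $s_j$, for $1\le j<n$, swaps the labels in positions $j,j+1$. The reflection $s_0$ swaps and negates the first two labels. The stabiliser of $\varnothing=\vee\cdots\vee$ in $W=W(D_n)$ is $P=\langle s_1,\dots,s_{n-1}\rangle$. We identify $\Lambda$ with the minimal representatives of $P\backslash W$ and fix a reduced word $w_\lambda$ for each $\lambda$.

Each simple reflection $s$ involves two positions, $r(s)-1$ and $r(s)$. If $s$ moves $\nu$, it reverses both labels, and $\nu s>\nu$ exactly when $\nu_{r(s)}=\vee$.

### The arc algebra

A *cup diagram* consists of non-crossing cups and downward rays on the vertices $1,\dots,n$. A cup or ray may carry one decoration if it is neither nested in a cup nor to the right of a ray. A weight *orients* the diagram if:

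- undecorated cups have different labels at their ends, and decorated cups have equal labels;
- undecorated rays are labelled $\vee$, and decorated rays are labelled $\wedge$.

A cup is *clockwise* if its right end is labelled $\vee$. The same terms apply to caps, and *arc* means cup or cap.

Let $\underline\lambda$ be the unique cup diagram oriented by $\lambda$ with no clockwise cup. To construct it, match neighbouring pairs $\vee\wedge$ repeatedly, pair the remaining $\wedge$'s from the left by decorated cups, and add rays. Let $\overline\lambda$ be its mirror image, $k_\lambda$ its number of cups, and $S_\lambda$ the set of weights orienting it.

The algebra $\mathbb D_n$ has basis $\underline\lambda\nu\overline\mu$, for $\nu\in S_\lambda\cap S_\mu$, graded by the number of clockwise arcs. The components of such a picture are circles and lines. A line is *propagating* if it runs from bottom to top. A circle is *clockwise* if its rightmost vertex is labelled $\vee$.

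The product $(\underline\lambda\nu\overline\mu)(\underline{\mu'}\nu'\overline\eta)$ is zero unless $\mu=\mu'$. In that case, draw the second factor above the first and join the rays of $\mu$, cancelling double decorations. Then perform *surgeries*: replace the cap–cup pairs of $\mu$, one at a time, by pairs of vertical segments. The chosen cup must not be nested in a remaining cup or lie to the left of a remaining decorated cup. At the end, identify the two rows of vertices.

To describe a surgery, encode an orientation by the monomial $\prod x_C$ over its clockwise circles, where $x_C^2=0$. For a vertex $v$ on a circle $C$, put $x_v=x_C$ if its label agrees with that of the rightmost vertex, and $x_v=-x_C$ otherwise. On lines put $x_v=0$. Surgery at $p=(l,r)$ gives zero if the new picture is not orientable. Otherwise it sends a polynomial in the $x_v$ to the same polynomial times
$$
\begin{cases}
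1&\text{if two components merge},\\
(-1)^r(x_r-x_l)&\text{if a component splits and }p\text{ is undecorated},\\
(-1)^r(x_r+x_l)&\text{if a component splits and }p\text{ is decorated},\\
1&\text{if two propagating lines reconnect},\\
0&\text{if two other lines reconnect}.
\end{cases}\tag{1}
$$
These are the rules of [M2, §3.1], where our vertex $j$ is called $j-\frac12$.

### The Hecke category

Let $\mathscr H$ be the Elias–Williamson category [EW, §5] for the root lattice of $W$. Its objects are words in the simple reflections, and we write $\mathbf 1$ for the empty word. Its morphisms are generated by:

- the simple roots $\alpha_s$, of degree $2$;
- for each $s$, a unit and a counit (the dots), of degree $1$;
- for each $s$, a multiplication and a comultiplication (the trivalent vertices), of degree $-1$;
- crossings for commuting letters and six-valent vertices for adjacent letters, of degree $0$.

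We recall the relations in Lemma 4. The algebra $\mathcal H_n$ is the quotient of $\bigoplus_{\lambda,\mu}\operatorname{Hom}(w_\mu,w_\lambda)$ by the morphisms that have a root in their leftmost region, or that factor through a word beginning with a letter of $P$.

A *path* along $w=t_1\cdots t_m$ is a sequence of weights $(\nu^0,\dots,\nu^m)$ such that $t_k$ moves $\nu^{k-1}$ and $\nu^k\in\{\nu^{k-1},\nu^{k-1}t_k\}$. Paths starting at $\varnothing$ are the anti-spherical subexpressions of [LW].

A path from $\varnothing$ to $\lambda$ has a *light leaf* $w\to w_\lambda$, built one letter at a time. At a step $(\nu,\nu')$ with letter $s$, do the following in order.

1. If $\nu s<\nu$, use braid moves to make the current reduced word end in $s$, and multiply this letter with the new $s$.
2. If $\nu's>\nu'$, apply the counit to the last letter.

Finish with braid moves to $w_\lambda$. For $\lambda\in S_\mu$ there is exactly one such path along $w_\mu$ (Lemma 6). Its light leaf is $D^\lambda_\mu$, and $D^\mu_\lambda$ is the same diagram upside down.

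**Spanning theorem** ([LW, proof of Theorem 5.3], based on [EW]). *The algebra $\mathcal H_n$ is spanned by double leaves, that is, light leaves $w_\mu\to w_\nu$ followed by upside-down light leaves $w_\nu\to w_\lambda$, one for each pair of paths from $\varnothing$ with a common end $\nu$.*

This is the spanning half of the double leaves theorem. It holds over $\mathbb Z$, since for $n\geq3$ the identity $\partial_s\alpha_t=-1$, for adjacent $s,t$, gives Demazure surjectivity. For $n=2$ the words $w_\lambda$ are $\mathbf 1$ and $s_0$, and it follows directly from the relations.

## 3. The saddle lemma

Let $Z=\mathbb Z[i]$ and $K=Z[u^{\pm1}]$, with $\deg u=1$. We work over $Z$ until the end of §6. Put
$$h=u^2,\qquad u_+=u,\qquad u_-=iu,\qquad\text{so that}\qquad u_c^2=ch\quad(c=\pm).$$
We write $[Q]$ for $1$ if $Q$ holds and $0$ otherwise.

A *diagram* $T$ consists of disjoint curves in a rectangle: circles, and lines ending on the top and bottom edges. The number of ends on each of these edges is congruent to $n$ modulo $2$. Curves may carry decorations. Each decoration is joined to the left edge by a *tether*, which crosses no curve or other tether. Let $\pi(T)$ be the number of propagating lines.

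A *colouring* colours the curves $+$ and $-$, changing colour exactly at the decorations, so that the $j$-th end from the left on either edge has colour $(-1)^j$. If $T$ is colourable, the colours on its lines are forced and each circle has two colourings.

**Lemma 1.** *In a colourable diagram, the non-propagating lines join the ends $(1,2),(3,4),\dots$ of each edge, and the propagating lines join the remaining ends in order. The second propagating line from the left has colour $+$ throughout.*

*Proof.* A non-propagating line joins ends of opposite parity, so it is decorated. Its tether shows that it is not nested in another line and lies to the left of all propagating lines. This gives the pairing. The second propagating line has even-numbered ends. It is undecorated because the first separates it from the left edge. ∎

Call a point of a circle $C$ *exposed* if it can be joined to the right edge without otherwise meeting $C$ or the tethers of $C$. Crossing other curves is allowed. The tethers of $C$ cut its outside into regions, each bordering $C$ along a single undecorated stretch, and only one of these regions contains the right edge. So all exposed points have the same colour, which we call $\phi(C)$.

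Let $V(T)$ be the algebra of $K$-valued functions on the colourings of $T$. Let $R(T)$ be the $Z[h]$-subalgebra generated by the functions $h[v\text{ has colour }c]$, for points $v$ on the curves. Define
$$\theta_T=u^{(n-\pi(T))/2}\prod_{\text{circles }C}u_{\phi(C)}^{-1},\qquad L(T)=R(T)\,\theta_T\subset V(T).\tag{2}$$
If $T$ is colourable, choose one generator $X_C$ on each circle. The squarefree monomials in the $X_C$ form a $Z[h]$-basis of $R(T)$, since $X_C^2=hX_C$ and every generator is $X_C$, $h-X_C$, $0$ or $h$.

Suppose two consecutive decorations on a curve, together with their tethers, cut off an empty disc at the left edge. The stretch between them is not exposed, so erasing both changes none of $V(T)$, $R(T)$ and $\theta_T$. We make this identification freely.

A *saddle* $T\to T'$ is given by a thin rectangular band with two opposite sides on $T$, and otherwise disjoint from all curves and tethers. It replaces these two sides by the other two. There are three kinds:

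- a *merge* joins a circle to another component;
- a *split* is the reverse of a merge;
- a *reconnect* turns two lines into two lines.

Define $\Sigma:V(T)\to V(T')$ as follows. If a colouring $\sigma'$ gives all four corners of the band the same colour $c$, it determines a colouring $\sigma$ of $T$, and we put $(\Sigma f)(\sigma')=u_cf(\sigma)$. Otherwise $(\Sigma f)(\sigma')=0$. This map commutes with multiplication by the generators at points common to $T$ and $T'$.

**Lemma 2.** *If $T$ and $T'$ are colourable, then $\Sigma\theta_T=m\,\theta_{T'}$, where $m$ is as follows.*

- *For a merge, $m=1$.*
- *For a split, $m=h[v\text{ has colour }+]-h[v'\text{ has colour }-]$, where $v,v'$ lie on the two new sides.*
- *For a reconnect, either both old lines propagate and $m=1$, or neither does and $m=h$.*

*Hence $\Sigma L(T)\subseteq L(T')$ for every saddle, with equality in the cases where $m=1$.*

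*Proof. Merge.* Let $C_1,C_2$ merge into $C$. Take $C_1$ to be the line if there is one, and otherwise the circle owning the highest of their tethers, if they have any. The circle $C_2$ has an even number of decorations. Hence every colouring of $T'$ gives the four corners a common colour $c$.

First, $\phi(C_2)=c$. This is clear if $C_2$ is undecorated. Otherwise travel from $C_2$ along the band, along $C_1$ and, if $C_1$ is a circle, along its highest tether. We reach the top or bottom edge, or the left edge above all tethers of $C_2$. So the band meets $C_2$ at exposed points.

Second, if $C_1$ is a circle then $\phi(C_1)=\phi(C)$. Without decorations, both equal $c$. Otherwise the points of $C_1$ just on the upper side of its highest tether are exposed on both $C_1$ and $C$.

As $\pi$ is unchanged, these two facts give $u_c\theta_T=\theta_{T'}$.

*Split.* Where the corners have a common colour $c$, the merge case gives $u_c\theta_T=u_c^2\theta_{T'}=ch\,\theta_{T'}$. Elsewhere $\Sigma\theta_T=0$. These values agree with the stated $m$.

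*Reconnect.* Each corner is joined to an edge by a piece of line common to $T$ and $T'$, so it has the same colour in both. The two diagrams pair the corners differently, so all four have one colour $c$.

The saddle changes the pairing of exactly four ends. By Lemma 1, it exchanges the first two propagating lines of one diagram for two non-propagating lines of the other, and $c=+$. Thus $m=u\cdot u^{(\pi(T')-\pi(T))/2}$, which is $1$ or $h$ as stated.

The last assertion follows because $R(T)$ and $R(T')$ are generated at common points, and $V=0$ for a diagram that is not colourable. ∎

## 4. The arc algebra is $A/hA$

From now on, diagrams consist of arcs and vertical segments attached to rows of $n$ vertices. Tethers run leftwards between the rows, so the rightmost vertex of a circle in any row is exposed.

An arc joins positions of opposite parity, and the $j$-th ray of a cup diagram has position congruent to $j$ modulo $2$. Therefore the rule
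$$\text{colour}=(-1)^{\text{position}}\cdot\text{label}$$
identifies orientations with colourings.

Let $c(p)$ be the colour of the right end of an arc $p$. An undecorated arc has only one colour, and the right end of a decorated arc is even. So *$c(p)$ is always the label at the even end of $p$*. Rays at even positions are undecorated, hence labelled $\vee$. It follows that for $\nu\in S_\mu$,
$$\prod_{\text{cups }p\text{ of }\underline\mu}u_{c(p)}=u^{k_\mu}E(\nu),\qquad\text{where }E(\nu)=\prod_{j\text{ even}}\frac{u_{\nu_j}}{u}.\tag{3}$$

Regard elements of $V(\underline\lambda\overline\mu)$ as functions on $\Lambda$ vanishing outside $S_\lambda\cap S_\mu$. Define
$$A_{\lambda\mu}=E\cdot L(\underline\lambda\overline\mu),\qquad A=\bigoplus_{\lambda,\mu}A_{\lambda\mu}\ \subset\ \operatorname{Mat}_{\Lambda\times\Lambda}(K^\Lambda),$$
where functions in $K^\Lambda$ are multiplied pointwise.

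Put $X_v=h[v\text{ is labelled }\vee]$, and take $X_C=X_v$ for the rightmost vertex $v$ of $C$. For an orientation $b$ of a diagram $T$, set
$$\langle b\rangle=\theta_T\prod_{C\text{ clockwise in }b}X_C .$$
These elements form a basis of $L(T)$. In this basis, $X_v$ acts modulo $h$ as $x_v$.

**Proposition 3.** *The module $A$ is closed under multiplication, and $b\mapsto E\langle b\rangle$ induces an algebra isomorphism $\mathbb D_n\to A/hA$.*

*Proof.* The map takes a basis to a basis. We follow the computation of the product of $b=\underline\lambda\nu\overline\mu$ and $b'=\underline\mu\nu'\overline\eta$. Write $k=k_\mu$.

*Joining the rays.* Let $b''$ be the joined oriented diagram. Suppose that $b$ and $b'$ have respectively $a$ and $a'$ non-propagating lines ending on the rays of $\mu$, with $a\le a'$, say. By Lemma 1, $b''$ has $n-2k-2a'$ propagating lines and $a$ new circles. The $j$-th new circle crosses the mirror line exactly at the rays numbered $2j-1$ and $2j$.

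The second crossing is exposed and has colour $+$, so the circle has $\phi=+$. As we travel round a circle, the vertical direction depends only on the parity of the position. The direction is the same at this crossing as at the rightmost vertex, since each is the rightmost point of the circle at its height. That vertex is therefore even and of colour $+$, so the circle is clockwise.

Each new circle thus contributes a factor $h/u=u$ to $\langle b''\rangle$, or $0$ on colourings that reverse it. The total power of $u$ from lines and new circles is $(k+a')+a$ in $\langle b''\rangle$, and $(k+a)+(k+a')$ in $\langle b\rangle\langle b'\rangle$. Hence, for labels $\sigma,\sigma'$ on the two rows,
$$\langle b''\rangle(\sigma,\sigma')=u^{-k}\,\langle b\rangle(\sigma)\,\langle b'\rangle(\sigma').\tag{4}$$

*Surgery.* Each surgery is a saddle, since the prescribed order ensures that the band meets no other curve or tether. For a decorated pair, attach the band just to the right of the two decorations. They end up on the left segment and are erased.

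For a split at $p=(l,r)$, the function $m$ of Lemma 2 is $c(p)h$ where the labels at $l,r$ orient $p$, and zero elsewhere. Thus
$$m=(-1)^r(X_r-X_l)\quad\text{or}\quad m=(-1)^r(X_r+X_l-h),$$
according as $p$ is undecorated or decorated. So Lemma 2, read modulo $h$, is exactly rule (1).

By (3) and (4), the $k$ saddles together send $\langle b''\rangle$ to $E\langle b\rangle\langle b'\rangle$. This function therefore lies in $L(\underline\lambda\overline\eta)$ and is congruent to $\langle bb'\rangle$ modulo $hL(\underline\lambda\overline\eta)$. Multiplying by $E$ finishes the proof. ∎

In particular, the surgery product is associative and independent of the permitted order.

## 5. The Hecke category maps onto $A$

Evaluate roots on weights by
$$\alpha_{s_j}(\nu)=\tfrac h2(\nu_j-\nu_{j+1})\quad(j\geq1),\qquad \alpha_{s_0}(\nu)=-\tfrac h2(\nu_1+\nu_2).$$
Then $(sf)(\nu)=f(\nu s)$, every root takes values in $\{0,\pm h\}$, and $s$ moves $\nu$ exactly when $\alpha_s(\nu)\neq0$. For adjacent $s,t$, the sum $\alpha_s+\alpha_t=s\alpha_t$ is a root. Hence:
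$$\text{if adjacent }s,t\text{ both move }\nu,\text{ then }\alpha_s(\nu)+\alpha_t(\nu)=0\text{ and }t\text{ fixes }\nu s.\tag{5}$$
If $s$ moves $\nu$, put $r=r(s)$ and $c=(-1)^r\nu_r$, and define
$$\rho_s(\nu)=i^{\,r-1}u_c,\qquad\text{so that}\qquad\rho_s(\nu)^2=-h\nu_r=\alpha_s(\nu).\tag{6}$$

Let $F(w)$ be the free $K$-module on the paths along $w$. Tensor product is concatenation of paths. A polynomial acts by its value at the weight in its region. The other generators act as follows:
$$
\begin{aligned}
\text{unit:}&\quad(\nu)\mapsto\rho_s(\nu)\,(\nu,\nu),\quad\text{or }0\text{ if }s\text{ fixes }\nu,\\
\text{multiplication:}&\quad(\nu,\nu',\nu'')\mapsto\rho_s(\nu')^{-1}(\nu,\nu'').
\end{aligned}
$$
The counit and comultiplication are the transposes of these maps. A crossing performs two steps in the opposite order, with coefficient $1$. Six-valent vertices act as zero.

**Lemma 4.** *These rules define a degree-preserving monoidal functor $F$ on $\mathscr H$. It takes upside-down diagrams to transposed matrices.*

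*Proof. Relations in one letter.* These say that $s$ is a Frobenius algebra object and that
$$\text{mult}\circ\text{comult}=0,\qquad \text{counit}\circ\text{unit}=\alpha_s,\qquad f\otimes1-1\otimes sf=\partial_sf\otimes(\text{unit}\circ\text{counit}).$$
The Frobenius identities follow at once from the formulas, which describe rescaled $2\times2$ matrix units. The first displayed relation is $\alpha_s(\nu)^{-1}+\alpha_s(\nu s)^{-1}=0$, and the second is (6). In the third, both sides kill $(\nu,\nu s)$ and multiply $(\nu,\nu)$ by $f(\nu)-f(\nu s)$.

*Relations in commuting letters.* These say that crossings are invariant under rotation and that dots, trivalent vertices and crossings slide through a commuting strand. They are clear for letters involving disjoint positions. No weight is moved by both $s_0$ and $s_1$, so a diagram with a region bordered by both acts as zero. This applies to every term of the relations involving that pair.

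*The remaining relations.* These have a six-valent vertex in every term, except for the Jones–Wenzl relation for adjacent $s,t$. For that relation we need the two maps
$$st\to s\to ts,\qquad st\to t\to ts,$$
each a counit followed by a unit, to have sum zero. By (5), both kill non-constant paths. On the constant path at $\nu$ they give $\alpha_t(\nu)$ and $\alpha_s(\nu)$, whose sum is zero by (5). ∎

Draw a letter $s$ as a cap below a cup on its two positions, both decorated if $s=s_0$, with vertical segments elsewhere. Stack the letters of $w$ from bottom to top to obtain a diagram $T(w)$, and write $L(w)=L(T(w))$.

The colourings of $T(w)$ are the paths along $w$ from $\varnothing$ to $\varnothing$, which we call *closed*. We identify functions on closed paths with linear combinations of them.

**Proposition 5.** *The vectors $F(f)(\varnothing)$, for $f\in\operatorname{Hom}(\mathbf 1,w)$, are exactly the elements of $L(w)$.*

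*Proof.* We have $L(\mathbf 1)=Z[h]$, and each generator preserves the modules $L$:

- A simple root acts by $X_j-X_{j+1}$ or $h-X_1-X_2$ in the appropriate row.
- A nonzero crossing is an isotopy.
- A unit or counit is a power of $i$ times a saddle map, so Lemma 2 applies.
- Up to a power of $i$, comultiplication creates a small circle $C$ with the factor $u_{\phi(C)}^{-1}$. It therefore sends $\theta$ to $\theta$.
- Up to a power of $i$, multiplication removes $C$ by summing over its colours $c$ with the factor $u_c^{-1}$. Since $u_c^{-2}=1/(ch)$, it sends $\theta$ to $0$ and $h[\phi(C)=+]\theta$ to $\theta$.

This proves one inclusion. For the other we induct on the length of $w$, starting from $\alpha_{s_0}(\varnothing)=-h$. We may assume that $w$ has a closed path, and we may commute letters freely. Consider three cases.

(i) *$w$ has a factor $ss$.* Let $C$ be the small circle between the two letters, and let $R'\subset R(T(w))$ be generated on the other components. Let $w'$ be $w$ with one of the two letters deleted. Comultiplication maps $L(w')$ onto $R'\theta$. The unit splits off $C$ and maps $L(w')$ onto $R'm\theta$, where $m\in\pm X_C+R'$. These two images span $L(w)$.

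(ii) *$w$ has a factor $sts$, with $s,t$ adjacent.* By (5), a closed path is stationary at this $t$. So the word $w'$ obtained by deleting $t$ has a closed path. The unit inserting $t$ merges the small circle of $ss$ with another component. It maps $L(w')$ onto $L(w)$ by Lemma 2.

(iii) *Only one letter $t$ of $w$ attains the largest value of $r$.* No other letter involves position $r(t)$, so again a closed path is stationary at $t$. Delete $t$ to obtain $w'$. Position $r(t)$ of $T(w')$ is a vertical line, so inserting $t$ is a merge, or a reconnect involving a propagating line. Again $L(w')$ maps onto $L(w)$ by Lemma 2.

One of these cases can always be reached. If (iii) fails, choose a shortest factor $sxs'$ such that $r(s)=r(s')$ and $r$ is smaller on all letters of $x$. By minimality, $x$ has at most one letter with value $r(s)-1$. If $r(s)=2$, then $x$ is empty, and $s=s'$ because $F(s_0s_1)=F(s_1s_0)=0$. If $r(s)>2$, then $s=s'$ commutes with all but at most one letter of $x$. In either case commutations lead to (i) or (ii). ∎

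The next lemma is known [BDFHN, Proposition 7.1]. We include its short proof.

**Lemma 6.** *The diagram $T(w_\lambda)$ has no circles. Deleting its lines with both ends at the bottom, and counting decorations modulo $2$, gives $\underline\lambda$. Hence there is exactly one path along $w_\lambda$ from $\varnothing$ to $\nu$ if $\nu\in S_\lambda$, and none otherwise.*

*Proof.* Label the diagram by the increasing path, which ends at $\lambda$. By the characterisation of $\underline\lambda$, it suffices to show that there are no circles and that each line with both ends at the top has its right end labelled $\wedge$.

Suppose this holds, and append a letter $s$ that increases the length. Position $r=r(s)$ is labelled $\vee$, so it is not the right end of such a line. Thus the new cap closes no circle. If the cap creates a line with both ends at the top, then the old line through $r$ ends to the right of $r$. The right end of the new line is therefore the right end of one of the two old lines, and is labelled $\wedge$. The new cup also has right end labelled $\wedge$. ∎

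By Lemma 6, a morphism $f:w_\mu\to w_\lambda$ sends the path from $\varnothing$ to $\nu$ to a multiple $\hat f(\nu)$ of the path from $\varnothing$ to $\nu$. Put $\hat f=0$ outside $S_\lambda\cap S_\mu$. Composition of morphisms becomes pointwise multiplication of these functions.

**Corollary 7.** *The map $f\mapsto\hat f$ sends $\operatorname{Hom}(w_\mu,w_\lambda)$ onto $A_{\lambda\mu}$.*

*Proof.* Let $w$ be $w_\lambda$ followed by the reverse of $w_\mu$. Adjunction identifies $\operatorname{Hom}(w_\mu,w_\lambda)$ with $\operatorname{Hom}(\mathbf 1,w)$. The adjunction map $\mathbf 1\to ss$ is a unit followed by a comultiplication, so it gives $(\nu,\nu',\nu)$ the coefficient
$$\rho_s(\nu)/\rho_s(\nu')=E(\nu)/E(\nu').$$
These factors telescope along $w_\mu$. The morphism corresponding to $f$ therefore yields the function $\hat f/E$.

By Lemma 6, $T(w)$ and $\underline\lambda\overline\mu$ have the same colourings, circles and number of propagating lines. In both, $\phi(C)$ is the colour of the rightmost vertex of $C$ in the row where the two halves meet. So $L(w)=L(\underline\lambda\overline\mu)$, and Proposition 5 applies. ∎

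## 6. Proof of the theorem

**The isomorphism.** A word beginning with a letter of $P$ has no path starting at $\varnothing$. A simple root in the leftmost region acts by $0$ or $-h$. Corollary 7 therefore gives a surjective homomorphism $\mathcal H_n\to A/hA$.

By the spanning theorem and Lemma 6, the $(\lambda,\mu)$ summand of $\mathcal H_n$ is spanned by $|S_\lambda\cap S_\mu|$ elements. The corresponding summand of $A/hA$ is free of that rank. So the surjection is an isomorphism. Together with Proposition 3, it defines
$$\Psi:\mathcal H_n\xrightarrow{\ \sim\ }A/hA\xrightarrow{\ \sim\ }\mathbb D_n .$$
It remains to compare the gradings and find the scalars. Both follow from one value of each light leaf.

**Light leaves.** We claim that for $\lambda\in S_\mu$,
$$\widehat{D^\lambda_\mu}(\lambda)=\widehat{D_\lambda^\mu}(\lambda)=\prod_{p\text{ clockwise in }\underline\mu\lambda}\omega(p),\qquad\text{where }\omega(p)=i^{\kappa(p)}u_{c(p)}.\tag{7}$$
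The first equality is transposition. By (5), a reduced word for a weight has no factor $sts$ with $s,t$ adjacent. So all braid moves in the light leaf are crossings, with coefficient $1$. On the arcs of a letter $s$ we have $\omega=\rho_s$. The two rules defining a light leaf thus contribute $\omega^{-1}$ for each anticlockwise cap of $T(w_\mu)$ and $\omega$ for each clockwise cup.

On the increasing path there are no such arcs. The path to $\lambda$ is obtained from it by reversing the labels along the lines that represent the clockwise cups $p$ of $\underline\mu\lambda$. Each such line contributes the product of $\omega$ over all its cups, divided by the product over all its caps.

Now $\omega$ is a product of one factor for each end of the arc. An end at position $j$ gives $i^{\lfloor j/2\rfloor}$, multiplied by $u_{\text{label}}$ if $j$ is even. Cups and caps alternate along the line, so its contribution telescopes to $\omega(p)$. This proves (7).

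**The grading.** Grade $A$ by the degree in $u$, so that $\mathcal H_n\to A/hA$ is graded. For $b=\underline\lambda\nu\overline\mu$, we must show that the homogeneous element $E\langle b\rangle$ has degree $\deg b$.

Order weights totally by writing $\sigma\prec\nu$ if $\sigma$ has $\vee$ at the last position where they differ. Reversing anticlockwise circles or cups lowers a weight in this order. Hence both $E\langle b\rangle$ and the function of the double leaf $D^\lambda_\nu D^\nu_\mu$, which is supported on $S_\nu$, vanish at all $\sigma\succ\nu$. Neither vanishes at $\nu$.

As $\nu$ varies, both families span $A_{\lambda\mu}$ over $Z[h]$; for the double leaves this is the graded Nakayama lemma. By triangularity, either value at $\nu$ therefore generates the $Z[h]$-module
$$\{f(\nu): f\in A_{\lambda\mu},\ f(\sigma)=0\text{ for all }\sigma\succ\nu\}.$$
So the two values have the same degree. By (7), this degree is the number of clockwise arcs of $b$. Thus $\Psi$ is graded.

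**The scalars.** Let $b=\underline\lambda\lambda\overline\mu$. All its cups are anticlockwise, hence so are all its circles. Both $b$ and its mirror image therefore correspond to $G=E\theta_{\underline\lambda\overline\mu}$, which spans the lowest-degree part of $A_{\lambda\mu}=A_{\mu\lambda}$. By (2) and (3),
$$G=u^{a}\prod_{\text{caps }p\text{ of }\overline\mu}u_{c(p)}\Big/\prod_Cu_{\phi(C)},\qquad a=\tfrac12\bigl(n-\pi(\underline\lambda\overline\mu)\bigr)-k_\mu\ge0.$$
Evaluate at $\lambda$. The factor for each circle $C$ cancels the factor of the anticlockwise cap through its rightmost vertex. All clockwise caps remain. They already account for the degree of $G$, so no other factor remains:
$$G(\lambda)=\prod_{p\text{ clockwise}}u_{c(p)}.$$
By (7), the functions of $D^\lambda_\mu$ and $D^\mu_\lambda$ have the same degree as $G$, so they are scalar multiples of it. Their values at $\lambda$ show that both scalars are $i^{\kappa(\lambda,\mu)}$. Base change along $Z\to\Bbbk$ proves (a).

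**Removing $i$.** Put $g(\nu)=\sum_{j:\,\nu_j=\wedge}\lfloor j/2\rfloor$. Since $\kappa(p)=\lfloor l/2\rfloor+\lfloor r/2\rfloor$, we have
$$\kappa(\lambda,\mu)\equiv g(\lambda)-g(\mu)\pmod 2.$$
Multiply $\Psi$ on the $(\lambda,\mu)$ summand by $i^{g(\lambda)-g(\mu)}$. The result is a graded isomorphism over $Z$ that sends light leaves and their reflections to basis elements, up to sign. By the spanning theorem it restricts to a homomorphism between the $\mathbb Z$-forms. This restriction is an isomorphism because $\mathbb Z[i]$ is faithfully flat over $\mathbb Z$. Base change proves (b). ∎
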